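# Analytic $\epsilon_b$ Bounds in the MSSM and in the Minimal $SU(5)$ and $SU(5)\times U(1)$ Supergravity Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive bounds on the one-loop supersymmetric corrections to the $Z\to b\bar b$ vertex that hold on the $Z$ pole for arbitrary mixing angles and CP phases. They follow from writing the vertex as the expectation value of a charge operator in a positive measure.

For given lightest stop and chargino masses, the latter at least $M_W$, we find the exact maximum of the top-Yukawa part of the chargino–stop contribution to $\epsilon_b$, taken over all other MSSM parameters with $\tan\beta\ge1$. It is attained at $\tan\beta=1$ and $M_2=-\mu$, with a right-handed light stop. The bound is also asymptotically saturated at every fixed $\tan\beta$. We give two-sided bounds on the complete chargino–stop loop, and on the neutralino, gluino and charged Higgs loops.

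For the TeV-scale spectra specified in the text and $1.5\le\tan\beta\le10$, these loops together give $-2.7\times10^{-4}\le\delta R_b\le1.8\times10^{-4}$. This holds in both supergravity models, for either sign of $\mu$.

## I. Introduction

The ratio $R_b=\Gamma(Z\to b\bar b)/\Gamma(Z\to{\rm hadrons})$ is measured to be $0.21629\pm0.00066$ [1], against a standard model (SM) value of $0.21579$ [2]. A Tera-$Z$ factory would reduce the error by more than an order of magnitude. It is therefore useful to know how large the correction from the minimal supersymmetric standard model (MSSM) can be.

The vertex correction is described by the parameter $\epsilon_b$ [3], and its one-loop expression has long been known [4]. Kim and Park [5] evaluated the charged Higgs and chargino–stop loops at sampled points of the minimal $SU(5)$ and no-scale $SU(5)\times U(1)$ supergravity (SUGRA) models. From the largest values found and the data of 1994, they obtained limits on $m_t$, $\tan\beta$, the sign of $\mu$, and the chargino and stop masses.

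Later work looked for the largest correction in wider parameter spaces.

- Scans of the MSSM and of SUGRA models [6,7] led to $\delta R_b<0.0017$ and $\delta R_b<0.0003$, respectively [8].
- Chankowski and Pokorski [9] found that $M_2\approx-\mu$ at low $\tan\beta$, with a right-handed stop, is especially favourable. They explained this through the composition of the charginos.
- A scan with LHC constraints found values up to $2\times10^{-4}$ [10].
- Tera-$Z$ studies treat the higgsino–stop loop [11–13]. Ref. [12] does so in an effective theory valid at small stop mixing.

These maxima are maxima over finite samples, and the expansions hold in particular limits. To our knowledge, no upper bound has been proved for general mixing.

In this work we prove such bounds, with no scan and no expansion in $M_Z$ or in mixing angles. For the top-Yukawa term, which drives the enhancement at low $\tan\beta$, we solve the maximization problem exactly. The maximizer is the limiting form of the region found in Ref. [9].

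## II. The SUGRA models and their low-energy parameters

Both SUGRA models reduce to the MSSM at low energy. Their unification groups and boundary conditions affect the vertex only through the low-energy masses and couplings, which we leave free.

We assume $R$-parity, no mixing between generations, $\tan\beta\ge1$, and that every particle in the loop is heavier than $M_Z/2$. The external $b$ quarks are massless, but the bottom Yukawa coupling $\lambda_b$ and sbottom mixing are kept. We write $s=\sin\theta_W$, $c=\cos\theta_W$, $y_t=\sqrt2m_t/v$ and $\lambda=y_t/\sin\beta$.

Each loop contains fermions $f_i$ and scalars $\phi_A$, with

$$-{\cal L}=\phi^\dagger S\phi+\left(\bar f_RXf_L+Y_{iA}\,\phi_A^*\bar f_{Ri}\,b_L+{\rm h.c.}\right).\tag{1}$$

Let $F=XX^\dagger$. Let $Q_L,Q_R,Q_S$ be the matrices of $Z$ charges $T_3-Q_{\rm em}s^2$ of $f_L,f_R,\phi$. We regard $Y$ as a vector in the tensor product of the fermion and scalar spaces. Gauge invariance of the Yukawa coupling gives

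$$(Q_R+Q_S)Y=g_LY,\qquad g_L=-\tfrac12+\tfrac13s^2.\tag{2}$$

For $b_R$ one exchanges the chiralities and uses $g_R=s^2/3$.

For charginos, in the wino–higgsino basis $|w\rangle,|h\rangle$,

$$X=\begin{pmatrix}M_2&a'\\ a&\mu\end{pmatrix},\qquad a=\sqrt2M_W\sin\beta,\quad a'=\sqrt2M_W\cos\beta .\tag{3}$$

Here $M_2$ and $\mu$ may be complex, and the chargino masses are $\chi_1\le\chi_2$. Note that $a\ge M_W\ge a'$.

The stop matrix $S$, in the basis $|L\rangle,|R\rangle$, has eigenvalues $m_1^2\le m_2^2$ and $|S_{LR}|=m_t|X_t|$. With $\Pi$ denoting the projectors on basis states,

$$Y=g|w,L\rangle-\lambda|h,R\rangle,\qquad Q_L=Q_R=-\tfrac12+s^2-\tfrac12\Pi_w,\qquad Q_S=-\tfrac23s^2+\tfrac12\Pi_L.\tag{4}$$

Table I lists the data for all the loops. The quantity $\eta=2\|Q_RX-XQ_L\|$, defined with the operator norm, measures electroweak breaking in the fermion masses. For neutralinos $Q_R=-Q_L$, and only the gaugino–higgsino block of $X$ contributes to $\eta$. That block has norm $M_Z$. In every case $\|Q_S\|\le\frac12$.

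**Table I.** Couplings of the loops, including colour factors. $\|Q_f\|$ is the larger of $\|Q_L\|$ and $\|Q_R\|$.

| Loop | $\lVert Y\rVert^2$ for $b_L$ | $\lVert Y\rVert^2$ for $b_R$ | $\eta$ | $\lVert Q_f\rVert$ |
|---|---|---|---|---|
| chargino–stop | $\lambda^2+g^2$ | $\lambda_b^2$ | $a$ | $c^2$ |
| neutralino–sbottom | $g^2/2+g'^2/18+\lambda_b^2$ | $2g'^2/9+\lambda_b^2$ | $M_Z$ | $1/2$ |
| gluino–sbottom | $8g_s^2/3$ | $8g_s^2/3$ | $0$ | $0$ |
| top–$H^\pm$ | $y_t^2\cot^2\beta$ | $\lambda_b^2\sin^2\beta$ | $m_t$ | $1/2-2s^2/3$ |

## III. One-loop vertex corrections and the $\epsilon_b$ parameter

As in Ref. [3], $\epsilon_b$ describes a shift of $g_L$. We keep the shift of $g_R$ separately. The effect of the $b$ vertex on $R_b$ is then given by

$$\delta\epsilon_b=-2\,\delta g_L,\qquad \delta R_b=2R_b(1-R_b)\frac{g_L\delta g_L+g_R\delta g_R}{g_L^2+g_R^2}=0.387\,\delta\epsilon_b+0.141\,\delta g_R .\tag{5}$$

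Throughout, $\delta R_b$ means this vertex part.

We start from the standard one-loop amplitude [4], written with Feynman parameters in the mass basis. Set $z=1-x$ and $\omega=u(1-u)q^2$. Then

$$\begin{aligned}16\pi^2\delta g_L=\int_0^1\!dx\,du\,\Big\{&z\sum Y^*_{iA}Y_{i'A}\Big[(Q_R)_{ii'}\Big(\ln\frac{\Lambda^2}{\Delta_f}-1+\frac{z^2\omega}{\Delta_f}\Big)+\frac{(XQ_LX^\dagger)_{ii'}}{\Delta_f}\Big]\\&+x\sum Y^*_{iA}Y_{iA'}(Q_S)_{AA'}\ln\frac{\Lambda^2}{\Delta_S}-g_L\,x\sum|Y_{iA}|^2\ln\frac{\Lambda^2}{\Delta_0}\Big\},\end{aligned}\tag{6}$$

where

$$\begin{aligned}\Delta_f&=z[uF_i+(1-u)F_{i'}]+xS_A-z^2\omega,\\ \Delta_S&=zF_i+x[uS_A+(1-u)S_{A'}]-x^2\omega,\\ \Delta_0&=zF_i+xS_A.\end{aligned}$$

The three terms are $Z$ emission from the fermion, $Z$ emission from the scalar, and the $b$ self-energy. The regulator $\Lambda$ cancels by Eq. (2).

### A. The vertex as an expectation value

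Equation (6) contains cancelling terms of both signs, which makes it hard to bound. We recast it using the light-front overlap formula [14] and transverse charge densities [15], both familiar from hadron physics. The role of isospin and mixing in fixing the sign of such loops was discussed in Ref. [16].

For a two-dimensional momentum ${\bf k}$, let $D={\bf k}^2+zF+xS$ and define

$$\Psi Y=\left(k_1D^{-1}Y,\;k_2D^{-1}Y,\;X^\dagger D^{-1}Y\right).\tag{7}$$

Let $Q_f$ act as $Q_R$ on the first two entries and as $Q_L$ on the third. With $\psi({\bf r})=\int\frac{d^2k}{(2\pi)^2}e^{i{\bf k\cdot r}}\Psi Y$, put

$$\langle O\rangle_Y=4\pi\int_0^1z\,dx\int d^2r\;\psi^\dagger O\psi .\tag{8}$$

This is nonnegative whenever $O\ge0$. In momentum space the associated norm is $\|\cdot\|_*^2=\int z\,dx\int(d^2k/\pi)\,|\cdot|^2$.

**Lemma 1.** Let $I_f=I_0(zr\sqrt{q^2})$ and $I_S=I_0(xr\sqrt{q^2})$, where $I_0$ is the modified Bessel function. Below the lowest pair threshold,

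$$16\pi^2\,\delta g_L=\langle Q_fI_f+Q_SI_S-g_L\rangle_Y.\tag{9}$$

*Proof.* The logarithmic divergences at $r=0$ cancel by Eq. (2), so a common regulator may be used for the three terms.

First take $q^2=-{\bf p}^2$. The densities are rotationally invariant, so $I_f$ and $I_S$ may be replaced by $e^{iz{\bf p\cdot r}}$ and $e^{ix{\bf p\cdot r}}$. Parseval's identity reduces each term to

$$\int\frac{d^2k}{\pi}\frac{\{1,\;{\bf k\cdot(k+l)}\}}{({\bf k}^2+A)(({\bf k+l})^2+B)}=\int_0^1du\left\{\frac1\Delta,\;\ln\frac{\Lambda^2}{\Delta}-1-\frac{u(1-u){\bf l}^2}{\Delta}\right\},\tag{10}$$

with $\Delta=uA+(1-u)B+u(1-u){\bf l}^2$.

For ${\bf l}=z{\bf p}$ this gives the first line of Eq. (6). For ${\bf l}=x{\bf p}$, the coefficient of $(Q_S)_{AA'}$ is

$$z\Big[\ln\frac{\Lambda^2}{\Delta_S}-1+\frac{F_i+x^2\omega}{\Delta_S}\Big]=x\ln\frac{\Lambda^2}{\Delta_S}+\partial_x\Big[xz\ln\frac{\Lambda^2}{\Delta_S}\Big].$$

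The derivative integrates to zero, leaving the second term of Eq. (6). The same identity at ${\bf p}=0$ gives the third term.

Finally, $\psi$ falls at least as fast as $e^{-mr}$, where $m$ is the lightest mass in the loop. Both sides of Eq. (9) are therefore analytic for $|q^2|<4m^2$, and the equality continues to timelike $q^2$. ∎

From now on $q^2=M_Z^2$, so that $I_f\ge1$ and $I_S\ge1$.

### B. Loop functions

For one fermion and one scalar, with squared masses $F$ and $S$, define

$$\ell=\int dx\,du\,\frac{z}{\Delta_f},\qquad n_f=\int dx\,du\Big[\frac{2z^2\omega}{\Delta_f}+x\ln\frac{\Delta_0}{\Delta_f}\Big],\qquad n_S=\int dx\,du\;x\ln\frac{\Delta_0}{\Delta_S}.\tag{11}$$

For unit coupling, the preceding proof gives $\langle I_S-1\rangle=n_S$. It also gives $\langle I_f-1\rangle=n_f$, because

$$z\Big[\ln\frac{\Lambda^2}{\Delta_f}-1+\frac{F+z^2\omega}{\Delta_f}\Big]=x\ln\frac{\Lambda^2}{\Delta_f}+\frac{2z^2\omega}{\Delta_f}+\partial_x\Big[xz\ln\frac{\Lambda^2}{\Delta_f}\Big].$$

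The integrands in Eq. (11) are positive and decrease with both masses. **Below, all loop functions are evaluated at the lightest fermion and the lightest scalar of the loop.** Different mass eigenstates do not interfere in $\langle I_{f,S}-1\rangle$. Hence, for any $Y$,

$$0\le\langle I_f-1\rangle_Y\le\|Y\|^2n_f,\qquad0\le\langle I_S-1\rangle_Y\le\|Y\|^2n_S.\tag{12}$$

At $q^2=0$ the function $\ell$ becomes

$$\ell_0(S,F)=\frac{S\ln(S/F)-S+F}{(S-F)^2}.\tag{13}$$

Let $\bar\ell=\ell_0(S,F-M_Z^2/4)$. Using $\ln t\le t-1$, $\omega\le M_Z^2/4$, $\int\omega\,du=M_Z^2/6$ and $z(2+x)\le2$, we obtain the elementary estimates

$$\ell_0\le\ell\le\bar\ell,\qquad n_f\le\frac{M_Z^2}{3}\bar\ell,\qquad n_S\le\frac{M_Z^2}{18(S-M_Z^2/4)}.\tag{14}$$

### C. Bounds on mixing

**Lemma 2.** For every loop in Table I and every vector $Y$,

$$\|Q_f\Psi Y-\Psi Q_RY\|_*^2\le\tfrac14\eta^2\ell_0\|Y\|^2,\tag{15}$$

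$$\|[Q_S,\Psi]Y\|_*^2\le\tfrac14J\|Y\|^2,\qquad J=\frac{|S_{LR}|^2}{12\,m_1^2m_2^2}.\tag{16}$$

Here $m_{1,2}$ are the squark masses in the loop. For the charged Higgs loop $J=0$.

*Proof of (15).* Scalar mass eigenstates do not interfere here, so fix one and put $\tau={\bf k}^2+xS_A$. Define

$${\cal M}=\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix},\qquad{\cal Q}={\rm diag}(Q_R,Q_L),\qquad{\cal G}=(\sqrt z\,{\cal M}-i\sqrt\tau)^{-1}.$$

Then ${\cal G}(Y,0)=(i\sqrt\tau\,D^{-1}Y,\;\sqrt z\,X^\dagger D^{-1}Y)$. Since $\tau\ge z{\bf k}^2$,

$$z\,|Q_f\Psi Y-\Psi Q_RY|^2\le|[{\cal Q},{\cal G}](Y,0)|^2 .$$

Now $[{\cal Q},{\cal G}]=-\sqrt z\,{\cal G}[{\cal Q},{\cal M}]{\cal G}$, with $\|[{\cal Q},{\cal M}]\|=\eta/2$ and $\|{\cal G}\|^2=1/(\tau+zF_{\min})$. The integrand is thus at most $\frac14\eta^2\|Y\|^2/(\tau+zF_{\min})^2$. Integration gives Eq. (15).

*Proof of (16).* Now fix a fermion mass eigenstate, and let $t={\bf k}^2$ and $D_A=t+zF+xm_A^2$. The matrix $[Q_S,D^{-1}]$ is off-diagonal, with entries of modulus $x|S_{LR}|/(2D_1D_2)$. Also $D_1D_2\ge(t+\Delta)^2$, where $\Delta=zF+xm_1m_2$. Therefore

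$$\int z\,dx\,dt\,\frac{x^2(t+F)}{D_1^2D_2^2}\le\int dx\,x^2z\Big[\frac1{6\Delta^2}+\frac F{3\Delta^3}\Big]=\frac16\int\frac{x^3dx}{\Delta^2}\le\frac1{12m_1^2m_2^2}.$$

The middle equality follows from $\int_0^1\partial_x(x^3z/\Delta^2)\,dx=0$. ∎

### D. Two checks

For the charged Higgs loop, Eq. (9) gives

$$16\pi^2\delta\epsilon_b^{H}=y_t^2\cot^2\beta\left[-m_t^2\ell+\tfrac43s^2n_f+(1-2s^2)n_S\right].\tag{17}$$

At $q^2=0$ this is the known result [4,17]. Its known negative sign persists on the pole for $m_{H^\pm}\ge m_t$. Indeed $n_f\le M_Z^2\ell/2$, and $\ell\ge1/(2m_{H^\pm}^2)$ implies $n_S\le M_Z^2\ell/8$.

For a pure higgsino and a right-handed stop, with $M_Z^2\ll|\mu|^2\ll S$, Eq. (9) gives

$$16\pi^2\delta\epsilon_b\simeq\frac{\lambda^2M_Z^2}{S}\left[\frac{1-2s^2}{3}\ln\frac S{|\mu|^2}-\frac49+\frac{26}{27}s^2\right].$$

Both the logarithm and the constant agree with $v^2(C_{Hq}^{(1)}+C_{Hq}^{(3)})$ from Appendix C of Ref. [12].

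## IV. Results and discussion

Inserting Eq. (4) in Eq. (9), the chargino–stop contribution is $16\pi^2\delta\epsilon_b^{\chi}=\langle W\rangle_Y$, where

$$W=(1-2s^2)(I_f-1)+\tfrac43s^2(I_S-1)+\Pi_wI_f-\Pi_LI_S.\tag{18}$$

Each of the four terms has a definite sign. A wino component of the virtual state raises $\epsilon_b$, and a left-handed stop component lowers it.

### A. The maximum of the top-Yukawa term

Let $\delta\epsilon_b^{t}=\lambda^2\langle W\rangle_{|h,R\rangle}/16\pi^2$ be the part of the loop with the top Yukawa coupling at both $b$ vertices. It is finite by itself, and it carries the familiar factor $m_t^2/\sin^2\beta$. It equals the whole loop when $X_t=0$ and $\tilde t_L$ decouples.

**Theorem 1.** Let $\chi_1,m_1>M_Z/2$. For every $\tan\beta\ge1$, all complex $M_2$ and $\mu$, and every stop mass matrix,

$$\boxed{\;16\pi^2\,\delta\epsilon_b^{t}\le y_t^2\left[2M_W^2\,\ell+\frac{(1-2s^2)\,n_f+\frac43s^2\,n_S}{\sin^2\beta}\right]\;}\tag{19}$$

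(i) Equality holds for $\tan\beta=1$, real $M_2=-\mu$, $X_t=0$ and $\tilde t_1=\tilde t_R$. For any $m_1$ and any $\chi_1\ge M_W$, the right side at $\sin^2\beta=\frac12$ is therefore the exact maximum over all other parameters.

(ii) Fix any $\tan\beta$, $M_2$ and $\mu$, and take $X_t=0$ and $\tilde t_1=\tilde t_R$. Then the ratio of the two sides tends to 1 as $m_1\to\infty$.

*Proof.* Drop the last term of Eq. (18) and apply Eq. (12) to the first two. Since $\lambda^2a^2=2M_W^2y_t^2$, it remains to show that

$$\langle\Pi_wI_f\rangle_{|h,R\rangle}\le a^2\ell.\tag{20}$$

The left side is a convex combination of contributions from the two stop mass eigenstates. It is enough to treat one of them, of squared mass $S$.

*Step 1: a complex shift.* The function $I_f$ is the angular average of $e^{2\boldsymbol\kappa\cdot{\bf r}}$, with $\kappa=zM_Z/2$. By rotational invariance we may replace it by this exponential. Multiplying $\psi$ by $e^{\boldsymbol\kappa\cdot{\bf r}}$ shifts ${\bf k}$ to ${\bf k}+i\boldsymbol\kappa$, as in the Combes–Thomas method [18]. The shift is allowed because $\kappa^2<z\chi_1^2+xS$.

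Put

$$\tau=({\bf k}+i\boldsymbol\kappa)^2+xS,\qquad\varphi=F_{wh}=M_2a+a'\mu^*,\qquad\xi=\det X=M_2\mu-aa'.$$

Inverting the $2\times2$ matrix $D=\tau+zF$ gives

$$(D^{-1})_{wh}=\frac{-z\varphi}{(\tau+z\chi_1^2)(\tau+z\chi_2^2)},\qquad(X^\dagger D^{-1})_{wh}=\frac{a\tau-za'\xi^*}{(\tau+z\chi_1^2)(\tau+z\chi_2^2)}.$$

By Parseval's identity,

$$\langle\Pi_wI_f\rangle=\int z\,dx\int\frac{d^2k}{\pi}\,\frac{z^2({\bf k}^2+\kappa^2)|\varphi|^2+|a\tau-za'\xi^*|^2}{|\tau+z\chi_1^2|^2\,|\tau+z\chi_2^2|^2}.\tag{21}$$

The term in the numerator proportional to ${\rm Im}\,\tau\;{\rm Im}\,\xi$ is odd in ${\bf k}$ and integrates to zero. Call the rest of the numerator ${\cal N}$. We will prove that

$${\cal N}\le a^2|\tau+z\chi_2^2|^2.\tag{22}$$

This implies Eq. (20), because Eq. (10) continued to ${\bf l}=2i\boldsymbol\kappa$ gives

$$\int z\,dx\int\frac{d^2k}{\pi}\,\frac1{|\tau+z\chi_1^2|^2}=\ell(S,\chi_1^2)\le\ell .$$

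*Step 2: reduction to the chargino matrix.* Using $|\xi|=\chi_1\chi_2$,

$$a^2|\tau+z\chi_2^2|^2-{\cal N}=z\left[N\,{\rm Re}\,\tau+z\chi_2^2H-z({\bf k}^2+\kappa^2)|\varphi|^2\right],\tag{23}$$

where $N=2a^2\chi_2^2+2aa'\,{\rm Re}\,\xi$ and $H=a^2\chi_2^2-a'^2\chi_1^2$.

Let $d=\chi_2^2-\chi_1^2$. From the trace of $F$ and the definition of $\varphi$,

$$2\chi_2^2=d+|M_2|^2+|\mu|^2+a^2+a'^2,$$

$$2aa'\,{\rm Re}\,\xi=|\varphi|^2-a^2|M_2|^2-a'^2|\mu|^2-2a^2a'^2.$$

It follows that

$$N=|\varphi|^2+a^2d+(a^2-a'^2)(|\mu|^2+a^2),\qquad H=a^2d+(a^2-a'^2)\chi_1^2.\tag{24}$$

In particular $N\ge|\varphi|^2$. We also have ${\rm Re}\,\tau\ge{\bf k}^2-\kappa^2$ and $\kappa^2\le zM_Z^2/4$. The bracket in Eq. (23) is therefore nonnegative if

$$\tfrac14M_Z^2\,(N+|\varphi|^2)\le\chi_2^2H.\tag{25}$$

*Step 3: proof of Eq. (25).* An off-diagonal entry of a Hermitian $2\times2$ matrix is at most half the eigenvalue gap, so $|\varphi|\le d/2$. Every entry of $X$ has modulus at most $\chi_2$, so $|\varphi|\le2a\chi_2$ and $a\le\chi_2$. Finally, $|\mu|^2+a^2=F_{hh}\le\chi_2^2$. Hence

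$$N+|\varphi|^2\le(2a\chi_2+a^2)d+(a^2-a'^2)\chi_2^2\le\chi_2^2\left[3d+a^2-a'^2\right].$$

Comparing with $H$ in Eq. (24), it suffices that $\frac34M_Z^2\le a^2$ and $\frac14M_Z^2\le\chi_1^2$. The first holds because $a^2\ge M_W^2=0.777M_Z^2$. The second is our hypothesis. This proves Eq. (19).

*Step 4: saturation.* For $a=a'$ and real $M_2=-\mu$, we have $\chi_1^2=\chi_2^2=\mu^2+M_W^2$, $\varphi=0$ and $\xi=-\chi_1^2$. Equation (22) is then an equality. If also $X_t=0$ and $\tilde t_1=\tilde t_R$, the dropped term vanishes and Eq. (12) is saturated. This proves (i).

For (ii), let $S=m_1^2\to\infty$. Equation (11) gives $\ell\sim\ln S/S$ and $n_f\sim M_Z^2\ln S/(3S)$ for either chargino, while $n_S=O(1/S)$. Since $I_f\ge1$, Eq. (21) is at least its value at $\kappa=0$. There the integrand tends to $a^2/\tau^2$ uniformly for $xS\gg\chi_2^2$, and this region contributes $a^2(1+o(1))\ln S/S$. Together with Eq. (20), this proves (ii). ∎

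The theorem needs no restriction on $X_t$, or on the heavier stop and chargino. Equation (18) also shows that $\delta\epsilon_b^t>0$ for all chargino parameters when $X_t=0$.

### B. The complete chargino–stop loop

**Theorem 2.** Under the same hypotheses, with $J=m_t^2|X_t|^2/(12m_1^2m_2^2)$,

$$16\pi^2\delta\epsilon_b^\chi\le\left(\lambda a\sqrt{\ell_0}+g\sqrt J\right)^2+(\lambda^2+g^2)\left(2c^2n_f+\tfrac43s^2n_S\right),\tag{26}$$

$$16\pi^2\delta\epsilon_b^\chi\ge-\left(ga\sqrt{\ell_0}+\lambda\sqrt J\right)^2-(\lambda^2+g^2)\left(1-\tfrac43s^2\right)n_S.\tag{27}$$

*Proof.* Rewrite Eq. (18) as

$$W=(1-2s^2+\Pi_w)(I_f-1)+(\tfrac43s^2-\Pi_L)(I_S-1)+\Pi_w\Pi_R-\Pi_h\Pi_L .$$

Equation (12) bounds the first two terms. Lemma 2 gives

$$\langle\Pi_w\rangle_{|h,R\rangle},\ \langle\Pi_h\rangle_{|w,L\rangle}\le a^2\ell_0,\qquad\langle\Pi_L\rangle_{|h,R\rangle},\ \langle\Pi_R\rangle_{|w,L\rangle}\le J .$$

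Apply the triangle inequality to the two parts of $Y$ in Eq. (4). This yields

$$\langle\Pi_w\Pi_R\rangle_Y^{1/2}\le\lambda a\sqrt{\ell_0}+g\sqrt J,\qquad\langle\Pi_h\Pi_L\rangle_Y^{1/2}\le ga\sqrt{\ell_0}+\lambda\sqrt J .$$

Both expectation values are nonnegative, and the bounds follow. ∎

Suppose that $m_1\to\infty$ at fixed $\chi_1$, with $|X_t|/m_2$ bounded. The ratio of the right side of Eq. (26) to the value attained in Theorem 1(ii) then tends to

$$\frac{6M_W^2y_t^2+2c^2M_Z^2(\lambda^2+g^2)}{6M_W^2y_t^2+(1-2s^2)M_Z^2\lambda^2}<1.5 .$$

In this limit the bound on the complete loop is within a factor 1.5 of the best possible one.

### C. The remaining loops

**Theorem 3.** For every loop in Table I, and for either chirality of the $b$ quark,

$$16\pi^2|\delta g|\le\|Y\|^2\left[\tfrac12\left(\eta\sqrt{\ell_0}+\sqrt J\right)^2+\|Q_f\|\,n_f+\tfrac12n_S\right].\tag{28}$$

*Proof.* Let $\hat Q=Q_f+Q_S-g_{L,R}$. By Eqs. (9) and (12), $16\pi^2\delta g$ differs from $\langle\hat Q\rangle_Y$ by at most the last two terms.

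Electric charge is conserved, so the eigenvalues of $\hat Q$ are multiples of $\frac12$. Thus $|\langle\hat Q\rangle_Y|\le2\|\hat Q\Psi Y\|_*^2$. By Eq. (2),

$$\hat Q\Psi Y=(Q_f\Psi-\Psi Q_R)Y+[Q_S,\Psi]Y.$$

Lemma 2 bounds the two terms on the right. ∎

### D. Constraints on the models

Table II follows by substituting Eqs. (13) and (14) in Theorems 1 and 2. We use $M_Z=91.19$, $M_W=80.37$, $m_t=173$ and $v=246$, all in GeV, with $s^2=0.231$ and $g^2=0.427$. For the complete loop we assume $|X_t|\le\sqrt6\,m_2$. This includes maximal mixing and gives $J\le m_t^2/(2m_1^2)$.

**Table II.** Bounds for $\tan\beta\ge1.5$, in units of $10^{-4}$ and rounded outwards. Each row applies to all spectra with masses at or above those shown.

| $m_{\tilde t_1}$ (GeV) | $m_{\chi_1^\pm}$ (GeV) | $\ell_0$, $\bar\ell$ (TeV$^{-2}$) | Upper bound on $\delta\epsilon_b^t$, any $X_t$ | Range of $\delta\epsilon_b^\chi$ |
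|---|---|---|---|---|
| 500 | 100 | 9.80, 10.60 | 10.1 | $[-17.7,\ 22.2]$ |
| 1000 | 100 | 3.69, 3.91 | 3.8 | $[-5.4,\ 7.6]$ |
| 1000 | 500 | 1.131, 1.136 | 1.1 | $[-3.3,\ 3.2]$ |
| 2000 | 1000 | 0.283, 0.283 | 0.28 | $[-0.82,\ 0.79]$ |

By Eq. (17), the upper bounds remain valid when $\delta\epsilon_b^H$ is added, provided $m_{H^\pm}\ge m_t$. They turn a positive shift into an upper limit on the masses.

For example, the present central excess $\delta R_b=5.0\times10^{-4}$ corresponds to $\delta\epsilon_b=13\times10^{-4}$. With charginos above 100 GeV, the top-Yukawa term can supply this only if $m_{\tilde t_1}<500$ GeV. The complete loop can do so only if $m_{\tilde t_1}<1$ TeV.

To combine all the loops, consider any spectrum with:

- $1.5\le\tan\beta\le10$, so that $\lambda_b^2\le0.08$;
- stops, sbottoms, gluino and $H^\pm$ above 1 TeV;
- charginos above 500 GeV and neutralinos above 250 GeV;
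- $|X_t|\le\sqrt6\,m_{\tilde t_2}$ and $m_b|X_b|\le(100\ {\rm GeV})\,m_{\tilde b_2}$.

Equation (17) gives $-2.4\times10^{-4}\le\delta\epsilon_b^H\le0$. With $g'^2=0.128$ and $\alpha_s=0.118$, Theorem 3 bounds the other terms as follows, in units of $10^{-5}$:

- $|\delta g_L|$ is at most 3.2 for neutralinos and 1.7 for the gluino;
- $|\delta g_R|$ is at most 1.2 for neutralinos, 1.7 for the gluino, 1.7 for charginos and 2.3 for $H^\pm$.

Adding the third row of Table II and using Eq. (5), we find

$$-2.7\times10^{-4}\le\delta R_b\le1.8\times10^{-4}.\tag{29}$$

Added to the SM value, every shift in this interval lies within $1.2\sigma$ of the measurement. For such spectra in either SUGRA model, these vertex corrections exclude no $\tan\beta$ in this range at 90% C.L., and they do not fix the sign of $\mu$. The exclusions of Ref. [5], obtained with lighter spectra and a higher measured $R_b$, do not carry over.

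Three limitations should be kept in mind.

1. The results are one-loop statements about the $b$ vertex. They omit the neutral Higgs loops proportional to $m_b^2$, as did Ref. [5]. Oblique and light-quark corrections to $R_b$ must be added separately.
2. The exact maximum concerns the top-Yukawa term. Theorems 2 and 3 are bounds that we do not claim are attained.
3. We do not impose the Higgs mass, $b\to s\gamma$ or dark matter constraints, and the maximizer at $\tan\beta=1$ is not a realistic spectrum. Such constraints can only narrow the ranges above, so constrained scans may find smaller values at given masses.

## V. Conclusions

We have written the one-loop fermion–scalar correction to the $Z\to b\bar b$ vertex as an expectation value in a positive measure, and used it to replace parameter scans by inequalities.

Equation (19) gives the exact maximum of the top-Yukawa chargino–stop contribution to $\epsilon_b$ on the $Z$ pole, in terms of two physical masses. It is asymptotically saturated at every $\tan\beta$. Equations (26)–(28) bound all the sparticle and charged Higgs vertex loops for arbitrary mixing angles and phases.

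The bounds do not depend on boundary conditions at the unification scale. They therefore apply to the minimal $SU(5)$ and no-scale $SU(5)\times U(1)$ models, and to their non-universal versions. If a Tera-$Z$ factory finds a shift of this vertex, they give upper limits on the masses of the sparticles that could produce it.

## References

[1] ALEPH, DELPHI, L3, OPAL and SLD Collaborations, Phys. Rep. **427** (2006) 257.

[2] A. Freitas, JHEP **04** (2014) 070. We use the value as quoted in Ref. [10].

[3] G. Altarelli, R. Barbieri and F. Caravaglios, Nucl. Phys. B **405** (1993) 3.

[4] M. Boulware and D. Finnell, Phys. Rev. D **44** (1991) 2054; A. Djouadi, G. Girardi, C. Verzegnassi, W. Hollik and F. Renard, Nucl. Phys. B **349** (1991) 48.

[5] J. E. Kim and G. T. Park, hep-ph/9408218.

[6] J. D. Wells, C. Kolda and G. L. Kane, Phys. Lett. B **338** (1994) 219.

[7] X. Wang, J. L. Lopez and D. V. Nanopoulos, Phys. Rev. D **52** (1995) 4116.

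[8] J. Ellis, J. L. Lopez and D. V. Nanopoulos, hep-ph/9612376.

[9] P. H. Chankowski and S. Pokorski, Nucl. Phys. B **475** (1996) 3.

[10] W. Su and J. M. Yang, arXiv:1601.07758.

[11] J. Fan, M. Reece and L.-T. Wang, JHEP **08** (2015) 152.

[12] A. Greljo, B. A. Stefanek and A. Valenti, arXiv:2507.03073.

[13] A. Greljo, V. Maura, B. A. Stefanek and A. Valenti, arXiv:2612.04481.

[14] S. D. Drell and T.-M. Yan, Phys. Rev. Lett. **24** (1970) 181; G. B. West, Phys. Rev. Lett. **24** (1970) 1206. For the fermion–scalar wave functions without mixing, see S. J. Brodsky, D. S. Hwang, B.-Q. Ma and I. Schmidt, Nucl. Phys. B **593** (2001) 311.

[15] D. E. Soper, Phys. Rev. D **15** (1977) 1141; M. Burkardt, Phys. Rev. D **62** (2000) 071503; P. Hoyer and S. Kurki, arXiv:0911.3011; G. A. Miller, arXiv:1002.0355.

[16] J. T. Liu and D. Ng, Phys. Lett. B **342** (1995) 262; P. Bamert, C. P. Burgess, J. M. Cline, D. London and E. Nardi, Phys. Rev. D **54** (1996) 4275.

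[17] H. E. Haber and H. E. Logan, Phys. Rev. D **62** (2000) 015011.

[18] J. M. Combes and L. Thomas, Commun. Math. Phys. **34** (1973) 251.
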